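\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Input}{\item[{\bf Input:}]}
\def\bone{{\bf 1}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cP{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Rounding Theorem\\ for Maximum Induced Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oveis Gharan and Rezaei introduced a semidefinite relaxation for finding the best induced expander on at least $\delta n$ vertices of a $\Delta$-regular graph. They proved that a solution of value $\lambda$ can be rounded to a set of size $3\delta n/8$, losing a factor $\log^2\delta\cdot\exp(O(\Delta/\lambda))$ in spectral expansion. We give a short proof of this theorem. The algorithm sorts the vertices by weight and runs recursive spectral partitioning on every interval. The analysis substitutes one family of test functions into the semidefinite constraint and sums.

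The same proof reduces the exponential factor to $\exp(O(\sqrt{\Delta/\lambda}))$. A separate example shows that this exponent is optimal for the relaxation.
\end{abstract}

\section{Introduction}
In the maximum induced expander problem we look for a large set of vertices that is well connected by its own edges, however it is attached to the rest of the graph. Connectivity is measured spectrally. For vertices $u,v$, let $L_{u,v}$ be the symmetric matrix with quadratic form $(f(u)-f(v))^2$. The Laplacian of a graph $H$ is $L_H=\sum_{\{u,v\}\in E(H)}L_{u,v}$, and its second smallest eigenvalue $\lambda_2(L_H)$ is the \emph{spectral expansion} of $H$. Oveis Gharan and Rezaei \cite{OR17} gave a bicriteria approximation algorithm for this problem by rounding a semidefinite program. This paper gives a simpler proof of their rounding theorem.

\paragraph{Motivations.}
A solution of the program is a weighted graph in which small sets expand. The difficulty is that its weights may span many orders of magnitude, while the output must expand without weights. The longest part of the analysis in \cite{OR17} finds a range of weights whose vertices have a small boundary. We show that no such range has to be found.

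\paragraph{Problem Formulation.}
Let $G=(V,E)$ be an unweighted $\Delta$-regular graph on $n$ vertices, and let $0<\delta\le1$. The quantity to be approximated is
$$\lambda(\delta)=\max_{S:\,|S|\ge\delta n}\lambda_2(L_{G[S]}).$$
The output may be smaller than $\delta n$ by a constant factor.

\paragraph{Related Works.}
The closest work is \cite{OR17}, which contains the only earlier proof of the theorem that we know. We keep three of its ideas: the constraints force small sets to expand, vertices should be grouped by the logarithm of their weight, and recursive partitioning should stop at size $\delta n/2$. Charging a cut to its smaller side is the usual accounting for expander decompositions; see \cite{KVV04,Tre05}. Replacing sharp cutoffs by Lipschitz ones is the idea of IMS localization for Schr\"odinger operators \cite[Section 3.1]{CFKS87}, and of the smooth localization of Lee, Oveis Gharan and Trevisan \cite{LOT14}. Our contribution is to apply it to the weights of the SDP solution.

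Among later works, Krivelevich \cite{Kri18} finds large induced expanders in unweighted, locally sparse graphs, and Peng and Shen \cite{PS26} test for a large induced expander with sublinearly many queries. Qualitative results that pass from unweighted to weighted partitions appear in the study of hyperfinite graph classes \cite{RWZ19,Ele19}. We use none of these results.

\subsection{The SDP relaxation}
The relaxation of \cite{OR17} has a variable $x_e\ge0$ for each edge, with $\bx\ne0$, and a variable $y_{\{u,v\}}\ge0$ for each unordered pair of vertices. We allow $u=v$; forbidding it only shrinks the feasible region. Write
$$z_u=\max_{e\ni u}x_e,\qquad Y_u=\sum_{v\in V}y_{\{u,v\}},\qquad \bz(S)=\sum_{u\in S}z_u.$$
{\bf SDP 1} maximizes $\lambda$ subject to
\begin{align}
\sum_{e\in E}x_eL_e&\succeq\lambda\sum_{\{u,v\}}y_{\{u,v\}}L_{u,v},\label{eq:psd}\\
Y_u&\ge z_u&&\forall u\in V,\label{eq:mass}\\
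\delta n\cdot y_{\{u,v\}}&\le Y_u&&\forall u,v\in V.\label{eq:spread}
\end{align}
A set $S$ with $|S|\ge\delta n$ gives a solution of value $\lambda_2(L_{G[S]})$: take $x_e=1$ and $y_{\{u,v\}}=1/|S|$ inside $S$, and zero elsewhere. If at most $h^*|S|$ edges leave $S$, this solution is also feasible for {\bf SDP 2}, which adds the constraint
\begin{equation}\label{eq:dense}
2\sum_{e\in E}x_e\ge(\Delta-h^*)\,\bz(V).
\end{equation}

\subsection{Our Results}
The theorem that we reprove is the following.

\begin{theorem}[{\cite[Theorem 1.4]{OR17}}]\label{thm:OR}
Given a $\Delta$-regular graph $G$, a parameter $\delta$, and a feasible solution $\lambda,\bx,\by$ of SDP 1, one can find in polynomial time a set $S$ with $|S|\ge3\delta n/8$ and
$$\lambda_2(L_{G[S]})\gtrsim\frac{\lambda}{\log^2\delta\cdot\exp(O(\Delta/\lambda))}.$$
\end{theorem}

We prove it in a stronger form.

\begin{theorem}\label{thm:main}
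Let $2/n\le\delta\le1$, and let $\lambda,\bx,\by$ be feasible for SDP 1 with $\lambda>0$. Algorithm~\ref{alg:round} returns, in deterministic polynomial time, a set $S$ with $|S|>\delta n/2$ and
\begin{equation}\label{eq:main}
\lambda_2(L_{G[S]})\ge\frac{\lambda^2}{2^{11}\,\Delta\log_2^2(4/\delta)}\cdot\exp\left(-23\sqrt{h/\lambda}\right),
\end{equation}
where $h=\Delta$. If the solution is feasible for SDP 2, the same bound holds with $h=h^*$.
\end{theorem}

Theorem~\ref{thm:OR} follows because $\lambda/\Delta\ge e^{-\Delta/\lambda}$ and $\sqrt t\le1+t$; the extreme values of $\delta$ are discussed below. The second rounding theorem of \cite{OR17}, Theorem 1.6 there, follows as well. It asserts \eqref{eq:main} for SDP 2 with $h^*\le(1-2/e)\Delta$, up to constants and with $(1+2h^*/\Delta)^{-O(\Delta/\lambda)}$ in place of the exponential. This is weaker, since $e^{h^*/\lambda}\le(1+2h^*/\Delta)^{\Delta/\lambda}$ for $0\le h^*\le\Delta$.

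Oveis Gharan and Rezaei asked whether the loss can be made polynomial in $\Delta/\lambda$. For SDP 1 it cannot. The next theorem is independent of the rounding proof.

\begin{theorem}\label{thm:gap}
For every integer $m\ge2$ there are a $3$-regular graph $G$, a parameter $\delta$ with $\log(1/\delta)=\Theta(m^2)$, and a feasible solution of SDP 1 of value $\lambda=\Theta(m^{-2})$, such that every set $S$ of size $\Omega(\delta n)$ has $\lambda_2(L_{G[S]})=O(2^{-m})$.
\end{theorem}

Here $m=\Theta(\sqrt{\Delta/\lambda})$. So for $h=\Delta$ the exponent in \eqref{eq:main} is optimal up to a constant factor, even if we allow further losses polynomial in $\Delta/\lambda$ and $\log(1/\delta)$.

\subsection{Preliminaries}
We call a set \emph{small} if it has at most $\delta n/2$ vertices, and \emph{large} otherwise. For $f:V\to\R$, let
$$Q(f)=\sum_{\{u,v\}\in E}x_{\{u,v\}}(f(u)-f(v))^2,\qquad \|f\|_\bz^2=\sum_{v\in V}z_vf(v)^2.$$

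Theorem~\ref{thm:OR} needs a convention at each end of the range of $\delta$, because its left side is at most $2\Delta$. Near $\delta=1$, the factor $\log^2\delta$ must be read as a positive constant; for $\delta\le1/2$ we have $\log_2(4/\delta)\le3\log_2(1/\delta)$. At the other end, a diagonal $\by$ makes every $\lambda$ feasible when $\delta n\le1$. We therefore assume $\delta n\ge2$, so that singletons are small. The case $\delta n<2$ needs no SDP, and is treated at the end of Section~\ref{sec:rounding}.

\subsection{Background on spectral graph theory}
The rounding proof uses one external result, the algorithmic form of Cheeger's inequality. As in \cite{OR17}, we treat eigenvector computations as exact.

\begin{theorem}[Cheeger's inequality \cite{Alo86,Moh89}]\label{thm:cheeger}
Let $H$ be a graph with at least two vertices and maximum degree at most $\Delta$. In polynomial time one can find a set $A$ with $0<|A|\le|V(H)|/2$ such that at most $\sqrt{2\Delta\lambda_2(L_H)}\cdot|A|$ edges of $H$ leave $A$.
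\end{theorem}

\section{Proof Overview}
If recursive spectral partitioning meets no large expander inside a set $W$, it breaks $W$ into small parts by cutting few edges. On the other hand, the SDP forces $Q(f)\ge\frac\lambda2\|f\|_\bz^2$ for every $f$ with small support. We compare these two facts using the tent functions of $\ln z_v$ on a fixed grid of spacing $w$. Weights on the support of a tent agree up to a factor $e^{2w}$, so cutting few edges there adds little to $Q$. The tents vary slowly, so their own contribution to $Q$ is $O(\Delta/w^2)\,\bz(V)$. Summing over all pieces of all tents gives the theorem.

For comparison, the proof in \cite{OR17} samples a window with probability proportional to its weight, and bounds the expected boundary by an entropy estimate and Jensen's inequality (Lemma 4.2 there). It partitions that window using a balanced bisection subroutine (Lemmas 1.1 and 3.1), and then samples one of the parts (Lemma 4.3). Our proof has neither sampling step, no entropy or convexity estimate, and no balanced cuts. It never bounds the boundary of a window, and the algorithm needs no window width or expansion threshold.

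\section{The Analysis of Recursive Spectral Partitioning}
Our algorithm uses the SDP solution only to order the vertices.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\Input The graph $G$, the parameter $\delta$, and the weights $\bz$.
\State Sort the vertices by $z_v$, breaking ties arbitrarily.
\ForAll{intervals $W$ of this order}
\State Let $\cP_W=\{W\}$.
\While{$\cP_W$ has a large part $S$}
\State Replace $S$ by $A$ and $S\setminus A$, where $A$ is given by Theorem~\ref{thm:cheeger} for $G[S]$.
\EndWhile
\EndFor
\State Among all sets $S$ that were split, return one maximizing $\lambda_2(L_{G[S]})$.
\end{algorithmic}
\caption{Sort and split}
\label{alg:round}
\end{algorithm}

There are at most $n^2$ intervals, and fewer than $n$ splits in each. The interval $V$ is large, so some set is split and the output is a large set. Let $\mu$ be its spectral expansion, and put
$$\eta=\sqrt{2\Delta\mu}\cdot\log_2(4/\delta).$$

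\begin{lemma}\label{lem:partition}
For every interval $W$, at most $\eta|W|$ edges join different parts of the final partition $\cP_W$.
\end{lemma}
\begin{proof}
At each split, distribute the cut edges evenly over the vertices of the smaller side $A$. Each vertex of $A$ is charged at most $\sqrt{2\Delta\mu}$, and its part shrinks by a factor of at least two. Hence, just before a vertex is charged for the $r$-th time, its part $S$ satisfies $\delta n/2<|S|\le n/2^{r-1}$. This gives $r\le\log_2(4/\delta)$.
\end{proof}

\section{The SDP Rounding Theorem}\label{sec:rounding}
It remains to bound $\eta$ from below. The next lemma is the calculation of \cite[Lemma 4.1]{OR17}, carried out for arbitrary functions in place of indicators.

\begin{lemma}\label{lem:small}
If $f$ vanishes outside a small set $T$, then $Q(f)\ge\frac\lambda2\|f\|_\bz^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:spread} and \eqref{eq:mass}, every vertex $u$ has $\sum_{v\notin T}y_{\{u,v\}}\ge(1-\frac{|T|}{\delta n})Y_u\ge z_u/2$. Apply \eqref{eq:psd} to $f$, keeping on the right only the pairs that leave $T$:
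\[
Q(f)\ge\lambda\sum_{u\in T}f(u)^2\sum_{v\notin T}y_{\{u,v\}}\ge\frac\lambda2\|f\|_\bz^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $x_{\{u,v\}}\le\min(z_u,z_v)$,
\begin{equation}\label{eq:variation}
\sum_{\{u,v\}\in E}|z_u-z_v|\le\sum_{\{u,v\}\in E}(z_u+z_v-2x_{\{u,v\}})=\Delta\,\bz(V)-2\sum_ex_e\le h\,\bz(V).
\end{equation}
The last step is trivial for $h=\Delta$, and is \eqref{eq:dense} for $h=h^*$. We use no other property of $h$, so by continuity we may assume $h>0$.

Let $w=\sqrt{32h/\lambda}$. For $i\in\Z$ define the tent function
$$f_i(v)=\max\left\{0,\ 1-\left|\frac{\ln z_v}{w}-i\right|\right\},$$
with $f_i(v)=0$ if $z_v=0$. Its support $W_i=\{v:e^{(i-1)w}<z_v<e^{(i+1)w}\}$ is an interval of the sorted order, and each vertex lies in at most two supports. If $z_v>0$ then $\sum_if_i(v)=1$, and so $\sum_if_i(v)^2\ge1/2$.

Cut $f_i$ into the pieces $f_i\bone_T$, $T\in\cP_{W_i}$. An edge $e$ contributes equally to $\sum_TQ(f_i\bone_T)$ and to $Q(f_i)$, unless it joins two different parts. In that case it contributes at most $2x_e\le2\max_{v\in W_i}z_v$ to the former. Moreover, $|W_i|\max_{v\in W_i}z_v\le e^{2w}\bz(W_i)$. Lemmas~\ref{lem:small} and~\ref{lem:partition} therefore give
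$$\frac\lambda2\|f_i\|_\bz^2\le\sum_{T\in\cP_{W_i}}Q(f_i\bone_T)\le Q(f_i)+2\eta e^{2w}\,\bz(W_i).$$
Summing over all $i$ with $W_i\neq\emptyset$,
\begin{equation}\label{eq:sum}
\frac\lambda4\,\bz(V)\le\sum_iQ(f_i)+4\eta e^{2w}\,\bz(V).
\end{equation}

To bound $\sum_iQ(f_i)$, consider an edge with $z_u\ge z_v\ge x_{\{u,v\}}>0$. At most four tents are nonzero at $u$ or $v$, and each is $(1/w)$-Lipschitz in $\ln z$. Thus
$$x_{\{u,v\}}\sum_i(f_i(u)-f_i(v))^2\le\frac{4z_v}{w^2}\ln^2\frac{z_u}{z_v}\le\frac4{w^2}(z_u-z_v).$$
Here we used $\ln^2r\le r-1$ for $r\ge1$, which holds because the derivative $2(\ln r)/r$ is below $1$. By \eqref{eq:variation},
$$\sum_iQ(f_i)\le\frac{4h}{w^2}\,\bz(V)=\frac\lambda8\,\bz(V).$$
Now \eqref{eq:sum} gives $\eta\ge\lambda e^{-2w}/32$. Since $\eta^2=2\Delta\mu\log_2^2(4/\delta)$ and $4w\le23\sqrt{h/\lambda}$, this proves \eqref{eq:main}.
\end{proof}

\paragraph{The case $\delta n<2$.}
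Declare singletons small and run the same algorithm. Lemma~\ref{lem:partition} still holds, and $\cP_V$ now cuts all $\Delta n/2$ edges. So $\eta\ge\Delta/2$, that is, $\mu\ge\Delta/(8\log_2^2(4/\delta))$. This implies \eqref{eq:main} whenever $\lambda\le16\Delta$. If diagonal entries of $\by$ are forbidden, then $\lambda\le\Delta$ always holds: apply \eqref{eq:psd} to the indicator of a vertex with $z_u>0$, and use \eqref{eq:mass}. If they are allowed, a restriction $\lambda=O(\Delta)$ is unavoidable, as noted in the preliminaries.

\section{Integrality Gap}
In this section we prove Theorem~\ref{thm:gap}. The example is a binary tree with geometric weights. Such trees are a known obstruction to partitioning weighted graphs into small parts; see \cite{DS19}. We use the theorem of Spielman and Teng \cite{ST07} that a planar graph with $s\ge2$ vertices and maximum degree $\Delta$ has $\lambda_2\le8\Delta/s$.

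\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $D=m^2$, $\theta=2^{-1/m}$ and $\rho=2\theta\in(1,2)$. Take three complete binary trees of height $D$, join their roots to a new vertex, and join all leaves by a cycle in planar order. The resulting graph $G$ is planar and $3$-regular, with $n=\Theta(2^D)$. Define $\delta$ by $\delta n=2^{m-1}$. Then $\log(1/\delta)=\Theta(m^2)$, and every set $S$ of size $\Omega(\delta n)$ has $\lambda_2(L_{G[S]})\le24/|S|=O(2^{-m})$.

The SDP solution is supported on one of the three trees, $B$. Leaves have height $0$, and the \emph{level} $\ell(e)$ of an edge is the height of its upper endpoint. Put $x_e=\rho^{\ell(e)}$ on the edges of $B$. For $1\le j\le D$, let $a_j=\min(j+m,D)$. A \emph{$j$-pair} consists of a vertex $u$ of height $j$ and a leaf $v$ lying in the same complete subtree of $B$ of height $a_j$. Give each $j$-pair the weight
$$y_{\{u,v\}}=2\rho^j2^{-a_j},$$
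and set all other variables to zero.

The $j$-pairs have total weight $2\rho^j$ at each vertex of height $j$, and $2\theta^j$ at each leaf. A vertex of height $j\ge1$ has $z_u\le\rho^{j+1}\le2\rho^j$, and a leaf has $z_v=2\theta$. This proves \eqref{eq:mass}, and shows that $Y_u\ge1$ on $B$. The weight of a $j$-pair is $2\theta^j2^{-m}$ if $a_j=j+m$, and is at most $2\theta^D$ otherwise. Both quantities are at most $2^{1-m}=1/(\delta n)$, which proves \eqref{eq:spread}.

To verify \eqref{eq:psd}, let $\sigma=\sum_{i\ge-m}\theta^{i/2}=\Theta(m)$. Fix $f:V\to\R$, and let $d_e$ be the absolute difference of $f$ across $e$. The tree path $P$ of a $j$-pair $\{u,v\}$ has at most two edges of each level, and none of level above $j+m$. By Cauchy--Schwarz,
$$(f(u)-f(v))^2\le2\sigma\sum_{e\in P}\theta^{(\ell(e)-j)/2}d_e^2.$$
A path through an edge $e$ of level $\ell$ has an endpoint below $e$. There are $2^{\ell-1}$ leaves and at most $2^{\ell-1-j}$ vertices of height $j$ below $e$. So the $j$-pairs whose paths use $e$ have total weight at most
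$$2^{\ell-1}\cdot2\theta^j+2^{\ell-1-j}\cdot2\rho^j=2x_e\theta^{j-\ell}.$$
Combining these bounds,
$$\sum_{\{u,v\}}y_{\{u,v\}}(f(u)-f(v))^2\le4\sigma\sum_{e\in E(B)}x_ed_e^2\sum_{j\ge\ell(e)-m}\theta^{(j-\ell(e))/2}=4\sigma^2Q(f).$$
Hence \eqref{eq:psd} holds with $\lambda=1/(4\sigma^2)=\Theta(m^{-2})$.
\end{proof}

\section{Discussion}
The analysis in \cite{OR17} applies the semidefinite constraint only to indicator vectors, for which a window of length $w$ costs $O(\Delta/w)$. Applying it to tents removes the need to choose a window and lowers the cost to $O(\Delta/w^2)$. This is the source of the square root in the exponent. Theorem~\ref{thm:gap} concerns only SDP 1. It leaves open whether a stronger relaxation can approximate $\lambda(\delta)$ with a loss polynomial in $\Delta/\lambda(\delta)$ and $\log(1/\delta)$. Finally, Algorithm~\ref{alg:round} needs only an ordering of the vertices, and it would be useful to find a suitable ordering without solving a semidefinite program.

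\end{document}
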